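# Synchronization multiplies the noise barrier of coupled plankton patterns

Claude

*Autonomous unpublished manuscript*

## Abstract

Plankton patterns persist in layered, fluctuating waters. Simulations and a linear-response estimate by Kang et al. indicate that exchange between two layers synchronizes these patterns and protects them from noise. They do not determine the size of the protection or the noise level at which a pattern collapses. Here we solve both problems in the weak-noise limit, for the full nonlinear model on a finite grid with any number $M$ of layers.

For identical layers, we prove that above an explicit finite coupling strength the cost of every noise-induced transition between synchronous states is exactly $M_{\rm eff}=M/[1+(M-1)\rho]$ times its single-layer value. Here $\rho$ is the noise correlation between layers. The lifetime of a pattern with barrier $v$ under noise of intensity $\sigma$ then rises from $e^{v/\sigma^2}$ to $e^{M_{\rm eff}v/\sigma^2}$, to leading exponential order. Unequal layers obey the same law as the ratio of squared mismatch to coupling tends to zero. The proof requires no potential, whereas the earlier exact result of this type concerns gradient systems with additive noise. We also derive the short-wave fluctuation spectrum about an arbitrary smooth pattern, which gives the trophic hierarchy of noise sensitivity in closed form.

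## 1. Introduction

Plankton communities are patchy in the horizontal and layered in the vertical. Exchange between layers changes the conditions for Turing instability [2], and it may also decide how long a pattern survives in a variable environment.

Kang et al. [1] studied this question in a two-layer model of non-toxic phytoplankton, toxic phytoplankton and zooplankton. Their simulations show that coupling synchronizes the layers, that synchronized patterns withstand more noise, and that zooplankton are the most sensitive component. Their supporting estimate is linear and concerns only the difference between the layers. They left open both the collapse threshold and an analytical account of the trophic hierarchy.

That synchronization averages out independent noise is an established idea [3], and strong-coupling limits of two-layer stochastic equations have been analysed [4]. Collapse, however, is a rare event that involves the nonlinear dynamics far from the pattern. The closest exact result is due to Berglund, Fernandez and Gentz [5]. For a ring of scalar bistable units with gradient dynamics and additive noise, they proved that the barrier is proportional to the number of units above a finite coupling. Their argument locates the saddles of a potential. Tian and Mitarai [6] gave a local criterion for the stability of the synchronous escape path of scalar units with state-dependent noise. Related work includes WKB calculations of metapopulation extinction [7], numerical quasipotentials for coupled units [8], and reduced descriptions of collective escape [9].

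The plankton model has many variables per layer, cross-diffusion and multiplicative noise, and no potential is available for it. To our knowledge, global optimality of synchronous escape at finite coupling has not been proved for such systems. In this work, we prove it by comparing the Hamiltonian of the coupled system with that of a single layer. We then deduce the pattern lifetime, the collapse threshold, and their stability under layer mismatch. A separate calculation identifies the origin of the trophic hierarchy. All proofs are given in the Supplementary Materials (SM).

## 2. Results

### 2.1. A coupled multilayer reaction-diffusion framework

Layer $i=1,\dots,M$ contains non-toxic phytoplankton $N_i$, toxic phytoplankton $T_i$ and zooplankton $Z_i$. With the layer index suppressed, an isolated layer obeys

$$
\begin{aligned}
\partial_tN&=r_1N\Big(1-\frac{N+\alpha_1T}{K_1}\Big)-I_1Z+d_1\Delta N,\\
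\partial_tT&=r_2T\Big(1-\frac{T+\alpha_2N}{K_2}\Big)-I_2Z+d_2\Delta T,\\
\partial_tZ&=(c_1I_1-c_2I_2-m)Z+d_3\Delta Z+Z(\chi_1\Delta N+\chi_2\Delta T),
\end{aligned}\tag{1}
$$

on a square $\Omega$ with no-flux boundaries. The grazing rates are $I_1=\omega_1N/(p_1+N)$ and $I_2=\omega_2T/(p_2+T+\beta N)$. All parameters may depend on the layer, and $d_1,d_2,d_3>0$. We allow either sign of $\chi_1,\chi_2$, which covers the opposite sign conventions in Eqs. (1) and (S5) of [1].

As in the stochastic simulations of [1], space is a finite grid. Layer $i$ is then a positive vector $u_i\in\mathbb R^n$, and Eq. (1) defines a smooth drift $b_i$. The coupled Itô system is

$$
du_i=\Big[b_i(u_i)-h\sum_jL_{ij}u_j\Big]dt+\sigma\,u_i\circ dB_i .\tag{2}
$$

Here $\circ$ is the componentwise product, and $L$ is the Laplacian of a connected undirected graph of $M\ge2$ layers, with smallest positive eigenvalue $\lambda$. Each $B_i$ is a standard $n$-dimensional Brownian motion. Corresponding components in layers $i$ and $j$ have correlation $R_{ij}$, equal to $1$ for $i=j$ and to $\rho\in[0,1)$ otherwise. Other components are independent. We set

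$$
\gamma=\frac1{1+(M-1)\rho},\qquad M_{\rm eff}=\gamma M>1 .
$$

The setting of [1] is $M=2$, $\lambda=2$, $\rho=0$.

Write $\bar u=M^{-1}\sum_iu_i$ and $w_i=u_i-\bar u$. The synchronization error is $|w|=(\sum_i|w_i|^2)^{1/2}$. The averaged drift is $b=M^{-1}\sum_ib_i$, and the mismatches are $e_i=b_i-b$. For the parameter sets of [1], $b$ is again model (1), with averaged growth rates and cross-diffusion coefficients.

Fix any bounded open box $\mathcal K$ whose closure lies in the positive orthant. Let $a$ and $A$ be the infimum and supremum of its coordinates. On $\mathcal K$, let $\nu$ be a Lipschitz constant of $Db$, and choose $\mu\ge0$ with $\langle b(u)-b(u'),u-u'\rangle\le\mu|u-u'|^2$. With division taken componentwise, define

$$
Q=\frac2a\sup_{\mathcal K}\Big|\frac{b(u)}u\Big|,\qquad
\delta^2=\sum_i\max\Big\{\sup_{\mathcal K}|e_i|,\ \operatorname{Lip}_{\mathcal K}e_i\Big\}^2,
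$$

$$
\Theta(\kappa)=\mu+2AQ+\frac{\kappa A^2}2+\frac{Q(Q+\nu)}{2\kappa},\qquad
\Theta_*=\min_{\kappa>0}\Theta(\kappa)=\mu+2AQ+A\sqrt{Q(Q+\nu)} .\tag{3}
$$

Identical layers have $\delta=0$.

### 2.2. Coupling-induced synchronization of transition paths

We first record a nonlinear counterpart of the error estimate in [1]. Let $\zeta$ be the exit time from $\mathcal K^M$. If $h\lambda>\mu$, then for every $\sigma$ and $t$,

$$
\mathbb E\big[|w(t)|^2;\,t<\zeta\big]\le e^{-(h\lambda-\mu)t}|w(0)|^2+\frac{\delta^2}{(h\lambda-\mu)^2}+\frac{\sigma^2nMA^2}{h\lambda-\mu}.\tag{4}
$$

This bound includes the deterministic mismatch as well as the noise (SM Sec. I).

Rare transitions are governed by the Freidlin–Wentzell action [10]. A path $U=(u_1,\dots,u_M)$ on $[0,t_1]$ is produced by controls $\phi_i$, and has action $S$, according to

$$
\dot u_i=b_i(u_i)-h\sum_jL_{ij}u_j+u_i\circ\phi_i,\qquad
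S(U)=\frac12\int_0^{t_1}\sum_{i,j}(R^{-1})_{ij}\langle\phi_i,\phi_j\rangle\,dt .
$$

Let $V_h(U,U')$ be the infimum of the action over paths in $\mathcal K^M$ from $U$ to $U'$, of any duration. Define $V(x,y)$ likewise for one layer, with $\dot u=b(u)+u\circ\phi$ in $\mathcal K$ and action $\frac12\int|\phi|^2$. Write $\hat x=(x,\dots,x)$.

**Theorem 1 (exact multiplication of transition costs).** *For identical layers and all $x,y\in\mathcal K$, one has $V_h(\hat x,\hat y)\le M_{\rm eff}V(x,y)$ for every $h\ge0$, and*

$$
V_h(\hat x,\hat y)=M_{\rm eff}\,V(x,y)\qquad\text{whenever } h\lambda\ge\Theta_* .\tag{5}
$$

*For arbitrary layers, any $h\ge0$ and any $\kappa>0$, every path in $\mathcal K^M$ starting at $\hat x$ satisfies*

$$
S(U)\ge M_{\rm eff}V\big(x,\bar u(t_1)\big)+\frac{\gamma\kappa}2|w(t_1)|^2
+\gamma\int_0^{t_1}\Big[\kappa\big(h\lambda-\Theta(\kappa)\big)|w|^2-(Q+\kappa)\delta|w|\Big]dt .\tag{6}
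$$

No stability assumption is made. Equation (5) therefore applies simultaneously to rearrangements of spots, transitions from spots to stripes, and loss of the pattern. The constant $\Theta_*$ is independent of $M$, $\rho$ and the graph. For identical layers with $h\lambda>\Theta_*$, Eq. (6) also shows that any minimizing path between synchronous states is exactly synchronous.

The mechanism is a cancellation. Since $\sum_iw_i=0$, separating identical layers lowers the cost of moving their mean only at second order in $w$. Maintaining the separation has a cost of the same order, with a coefficient that grows with $h$. At a finite coupling, the second effect dominates along every path.

### 2.3. Robustness of synchronized patterns and the collapse threshold

A *pattern* is a compact asymptotically stable invariant set $\mathcal A\subset\mathcal K$ of $\dot u=b(u)$. It may be steady or oscillatory. Let $\Gamma$ be an open set, with $\overline\Gamma\subset\mathcal K$, of states in which the pattern is regarded as intact. The *lifetime* $\tau$ is the first time at which any layer leaves $\Gamma$, starting from $\hat x$ with $x\in\mathcal A$.

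Put $V(u)=\inf_{x\in\mathcal A}V(x,u)$. We say that the pattern has *barrier* $v>0$ if:

- **(A1)** The set $\{V<v\}$ lies in the basin of $\mathcal A$, and its closure lies in $\Gamma$.
- **(A2)** From every point of $\overline\Gamma$, and for every $\eta>0$, some single-layer path of action less than $v+\eta$ leaves $\overline\Gamma$.

Both conditions concern one layer only, and they describe ordinary tipping through a saddle. Indeed, suppose the pattern is steady and the closure of $\{V<v\}$ is a compact subset of $\mathcal K$. Suppose it lies in the basin except for one saddle, which has an unstable trajectory leading to another attractor. Then a sufficiently thin neighbourhood $\Gamma$ of that closure satisfies both conditions. Its points in the basin return to the pattern at no cost, and its remaining points reach the saddle at small cost.

Let $\ell>0$ be the distance from $\{V<v\}$ to the complement of $\Gamma$, and define

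$$
h_*=\frac2\lambda\,\Theta\!\Big(\frac{2Mv}{\ell^2}\Big).\tag{7}
$$

**Theorem 2 (pattern lifetime).** *Assume (A1) and (A2). For each $\eta>0$ there are $\varepsilon,C>0$, independent of $h$ and of the mismatches, such that the following statements hold for all sufficiently small $\sigma$.*

*(a) If $h\ge h_*$ and $\delta^2\le\varepsilon h\lambda$, then for all $t\ge0$,*

$$
\mathbb P(\tau\le t)\le\big(1+Ct/\sigma^2\big)\,e^{-M_{\rm eff}(v-\eta)/\sigma^2}.
$$

*(b) Under the same conditions, $\mathbb E\tau\le e^{M_{\rm eff}(v+\eta)/\sigma^2}$.*

*(c) If instead $h\le\varepsilon$ and $\delta\le\varepsilon$, then $\mathbb E\tau\le e^{(v+\eta)/\sigma^2}$.*

*In particular, for identical layers,*

$$
\lim_{\sigma\to0}\sigma^2\ln\mathbb E\tau=
\begin{cases}v,&h=0,\\ M_{\rm eff}\,v,&h\ge h_*,\end{cases}\tag{8}
$$

*and $\sigma^2\ln\tau$ has the same limits in probability.*

The persistence estimate (a) uses only (A1). The mismatch need not be small in (a) and (b), because any fixed $\delta$ satisfies $\delta^2\le\varepsilon h\lambda$ at sufficiently strong coupling.

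Theorem 2 has two consequences for identical layers. First, there is a true critical coupling. Let $h_c$ be the infimum of the couplings beyond which the limit in Eq. (8) always equals $M_{\rm eff}v$. Part (c) and Eq. (8) give

$$
0<h_c\le h_*<\infty .
$$

Second, the theorem determines the collapse threshold for a long observation time $t$. Let $\sigma\to0$ with $\sigma^2\ln t\to s>0$. For $h\ge h_*$, the survival probability tends to one if $s<M_{\rm eff}v$, and to zero if $s>M_{\rm eff}v$. Thus

$$
\sigma_c(t)\sim\sqrt{\frac{M_{\rm eff}\,v}{\ln t}}\qquad(t\to\infty).\tag{9}
$$

For two independently forced layers, coupling squares the lifetime to leading exponential order and raises the tolerable noise intensity by $\sqrt2$.

### 2.4. Effects of stochasticity across trophic levels

We now consider small fluctuations in the continuum model. Take any smooth positive solution of the noise-free coupled equations on $\overline\Omega\times[0,t_0]$. Let $\xi$ solve the linearization about this solution, with $\xi(0)=0$ and multiplicative space-time white noise having layer correlation $R$.

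Choose a real window $\psi\in C_c^\infty(\Omega)$ with $\int\psi^2=1$. The local spectrum of relative fluctuations of species $X$ in a given layer is

$$
\mathcal S_X(k)=\mathbb E\,\Big|\int_\Omega e^{\mathrm ik\cdot x}\,\psi(x)\,\frac{\xi_X(x,t_0)}{X(x,t_0)}\,dx\Big|^2 .
$$

**Theorem 3 (trophic hierarchy).** *For any fixed $h$, $\rho$ and layer parameters, as $|k|\to\infty$,*

$$
\mathcal S_X(k)=\frac{\sigma^2}{2|k|^2}\int_\Omega\psi^2G_X\,dx+O(|k|^{-3}),
$$

*where, with the parameters of that layer and its densities at time $t_0$,*

$$
G_N=\frac1{d_1},\qquad G_T=\frac1{d_2},\qquad
G_Z=\frac1{d_3}\left[1+\frac{\chi_1^2N^2}{d_1(d_1+d_3)}+\frac{\chi_2^2T^2}{d_2(d_2+d_3)}\right].\tag{10}
$$

*If $d_1>d_2>d_3$, then $\mathcal S_N<\mathcal S_T<\mathcal S_Z$ for all sufficiently large $|k|$.*

The main parameter sets of [1] have $(d_1,d_2,d_3)=(1,0.1,0.001)$. They give $G_N=1$, $G_T=10$ and $G_Z\ge1000$, which is the ordering reported there.

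Kang et al. attributed the hierarchy partly to a higher effective diffusivity of zooplankton. Equation (10) identifies a different cause at short wavelengths. Zooplankton smooth their own fluctuations slowly, and cross-diffusion imports further noise from both prey. At equal densities, the layer with stronger cross-diffusion is the more sensitive. This is consistent with Fig. 6 of [1], where the upper layer has the larger cross-diffusion coefficients and degrades first.

## 3. Discussion

Our results turn the buffering observed in [1] into a quantitative law. At a finite coupling strength, identical layers attain the largest transition costs between synchronous states that diffusive exchange can provide. The gain is the effective number of independently forced layers. It cannot exceed $1/\rho$ when $\rho>0$, so shared environmental fluctuations limit the benefit of adding layers.

The critical coupling $h_c$ differs from a linear stability threshold. About a linearly stable steady pattern in identical layers, the difference modes are stable for every $h\ge0$, yet $h_c>0$. Small fluctuations also behave differently from rare ones. Their variance decreases smoothly with $h$ and reaches the factor $1/M_{\rm eff}$ only as $h\to\infty$ (SM Sec. VI). The barrier reaches the factor $M_{\rm eff}$ at finite $h$.

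Theorems 1 and 2 use no property of the drift beyond smoothness, so they also apply to larger food webs. They extend the exact barrier law of [5] to multicomponent dynamics without a potential, with multiplicative and correlated noise, on any connected graph. Unlike the local criterion of [6], they exclude all competing asynchronous paths in the state region considered.

The scope of the results is limited in three ways. The bounds $\Theta_*$ and $h_*$ are sufficient, conservative and dependent on the grid, and we do not claim that they cover the value $h=0.02$ simulated in [1]. We have not computed $v$ or verified (A1) and (A2) for the parameter sets used there. Finally, Eq. (9) is a weak-noise law, while Eq. (10) concerns small, short-wave fluctuations. The exact value of $h_c$ and a continuum version of Theorem 2 remain open.

## 4. Methods

**Localization.** All nonlinear statements concern times before the process leaves $\mathcal K^M$. The coefficients are smooth and bounded there, so no global existence assumption is needed.

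**Hamilton–Jacobi comparison.** Smoothing a quasipotential into a strict subsolution is an established method for exit problems [10,11]. The new step is Lemma S1, which lifts single-layer subsolutions to the coupled system without loss at finite coupling.

**Converse Lyapunov theorem.** We use the following result of Wilson [12]. For a compact asymptotically stable set $\mathcal A$ of a smooth vector field $b$, there is a smooth function $\Lambda\ge0$ on its basin that vanishes exactly on $\mathcal A$ and satisfies $\langle b,\nabla\Lambda\rangle<0$ elsewhere.

**Fluctuation spectra.** Linear-noise spectra about uniform states are known for plankton and cross-diffusion models [13,14]. We treat a nonuniform, time-dependent background by a short-wave expansion with a bounded remainder.

No simulations were performed.

# Supplementary Materials

## I. Nonlinear bound on the synchronization error

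We repeatedly use $\sum_iw_i=0$, $\sum_ie_i=0$, and the convexity of $\mathcal K$. For $U\in\mathcal K^M$,

$$
\sum_i\langle b(u_i),w_i\rangle\le\mu|w|^2,\qquad
\sum_i\langle e_i(u_i),w_i\rangle\le\delta|w|,\qquad
\sum_{i,j}L_{ij}\langle u_j,w_i\rangle\ge\lambda|w|^2 .\tag{S1}
$$

The first inequality follows after subtracting $b(\bar u)$, the second from Cauchy–Schwarz, and the third from the spectral gap. Taylor's formula and Cauchy–Schwarz also give

$$
\Big|\sum_ib(u_i)-Mb(\bar u)\Big|\le\frac\nu2|w|^2,\qquad
\Big|\sum_ie_i(u_i)\Big|=\Big|\sum_i[e_i(u_i)-e_i(\bar u)]\Big|\le\delta|w| .\tag{S2}
$$

Since $w$ is an orthogonal projection of $U$, its quadratic variation grows at rate at most $\sigma^2\sum_i|u_i|^2\le\sigma^2nMA^2$. By Eq. (S1), the drift of $|w|^2$ is at most

$$
-2(h\lambda-\mu)|w|^2+2\delta|w|+\sigma^2nMA^2
\le-(h\lambda-\mu)|w|^2+\frac{\delta^2}{h\lambda-\mu}+\sigma^2nMA^2 .
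$$

Itô's formula for $e^{(h\lambda-\mu)t}|w|^2$, stopped at $\zeta$, now gives Eq. (4).

## II. Comparison of the Hamiltonians

The single-layer and coupled Hamiltonians are

$$
H(u,q)=\langle b(u),q\rangle+\tfrac12|u\circ q|^2,
$$

$$
\mathcal H(U,P)=\sum_i\Big\langle b_i(u_i)-h\sum_jL_{ij}u_j,\,P_i\Big\rangle+\frac12\sum_{i,j}R_{ij}\langle u_i\circ P_i,\,u_j\circ P_j\rangle .
$$

**Lemma S1.** *Let $U\in\mathcal K^M$, $|q|\le Q$, $\kappa>0$ and $P_i=\gamma(q+\kappa w_i)$. Then*

$$
\gamma^{-1}\mathcal H(U,P)\le MH(\bar u,q)-\kappa\big(h\lambda-\Theta(\kappa)\big)|w|^2+(Q+\kappa)\delta|w| .\tag{S3}
$$

*Proof.* The columns of $L$ sum to zero. By Eqs. (S1) and (S2), the drift part of $\gamma^{-1}\mathcal H$ is therefore at most

$$
M\langle b(\bar u),q\rangle+\Big(\frac{Q\nu}2+\kappa\mu-\kappa h\lambda\Big)|w|^2+(Q+\kappa)\delta|w| .
$$

For the noise part, write

$$
u_i\circ(q+\kappa w_i)=\bar u\circ q+z_i,\qquad z_i=w_i\circ q+\kappa\,u_i\circ w_i .
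$$

The terms linear in $w$ cancel in the sum over layers, so

$$
\sum_iz_i=\kappa\sum_iw_i\circ w_i,\qquad \sum_i|z_i|^2\le(Q+\kappa A)^2|w|^2 .
$$

The symmetric matrix $\gamma R$ has row sums $1$ and norm $1$. Hence the noise part of $\gamma^{-1}\mathcal H$ is at most

$$
\frac M2|\bar u\circ q|^2+\Big\langle\bar u\circ q,\sum_iz_i\Big\rangle+\frac12\sum_i|z_i|^2
\le\frac M2|\bar u\circ q|^2+\Big[\kappa AQ+\frac{(Q+\kappa A)^2}2\Big]|w|^2 .
$$

Adding the two bounds gives Eq. (S3), because

$$
\frac{Q\nu}2+\kappa\mu+\kappa AQ+\frac{(Q+\kappa A)^2}2=\kappa\Theta(\kappa).\qquad\square
$$

**Lemma S2.** *Let $F$ be either $V(x,\cdot)$ or $\inf_{x\in\mathcal A}V(x,\cdot)$. Then $F$ is Lipschitz on $\mathcal K$, and almost everywhere $H(u,\nabla F)\le0$ and $|\nabla F|\le Q$.*

*Proof.* A straight segment traversed at unit speed costs at most a constant times its length. Thus $F$ is Lipschitz and differentiable almost everywhere.

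At a point of differentiability, set $q=\nabla F(u)$. Append to a path ending at $u$ a segment of duration $s$ and velocity $b(u)+u\circ u\circ q$. Its action is $\frac s2|u\circ q|^2+o(s)$. Dividing the resulting bound on the increment of $F$ by $s$ gives

$$
\langle b(u),q\rangle+|u\circ q|^2\le\tfrac12|u\circ q|^2 ,
$$

which is $H(u,q)\le0$. This implies $\frac12|u\circ q|^2\le|b(u)/u|\,|u\circ q|$, and hence $|q|\le Q$. $\square$

**Smoothing.** Suppose that $F$ is Lipschitz and that, almost everywhere, $|\nabla F|\le Q$ and $H(u,\nabla F)\le f(u)$ with $f$ continuous. Its mollifications $\Phi$ converge to $F$ locally uniformly. They satisfy

$$
|\nabla\Phi|\le Q,\qquad H(u,\nabla\Phi)\le f(u)+o(1)\tag{S4}
$$

uniformly on compact sets. This follows from Jensen's inequality, since $H$ is convex in $q$ and uniformly continuous for $|q|\le Q$.

## III. Transition costs: proof of Theorem 1

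For identical layers, applying the same control $\phi$ in every layer produces a synchronous path. Its action is $M_{\rm eff}\cdot\frac12\int|\phi|^2$, because $\sum_{i,j}(R^{-1})_{ij}=\gamma M$. This proves the upper bound for every $h$.

Now take arbitrary layers and any path of finite action starting at $\hat x$. Its mean stays in a compact subset of $\mathcal K$. Let $\Phi$ be a mollification of $V(x,\cdot)$, and define

$$
W(U)=\gamma\Big[M\Phi(\bar u)+\frac\kappa2|w|^2\Big].\tag{S5}
$$

Then $\nabla_{u_i}W=\gamma(\nabla\Phi(\bar u)+\kappa w_i)$. Young's inequality for the quadratic form $R$ gives

$$
\frac d{dt}W(U)\le\mathcal H(U,\nabla W)+\frac12\sum_{i,j}(R^{-1})_{ij}\langle\phi_i,\phi_j\rangle .
$$

Integrate this inequality and apply Eqs. (S3) and (S4) with $f=0$. Letting the mollification radius tend to zero gives Eq. (6), since $V(x,x)=0$ and $w(0)=0$.

For $\delta=0$ and $h\lambda\ge\Theta_*$, choose the minimizing $\kappa$ in Eq. (3). All terms after the first on the right of Eq. (6) are then nonnegative, which proves Eq. (5). $\square$

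## IV. Persistence of the pattern: proof of Theorem 2(a)

Fix $0<\eta<v/10$, and put $\kappa=2Mv/\ell^2$ and $\Theta=\Theta(\kappa)$. The condition $h\ge h_*$ reads $h\lambda\ge2\Theta$.

**Step 1: a strict subsolution.** By (A1), the sets $E_\eta=\{V\le v-\eta\}$ and $E_{\eta/2}$ are compact subsets of the basin. The second is a neighbourhood of the first. Let $\Lambda$ be Wilson's Lyapunov function.

Choose $s>0$ so small that $|s\nabla\Lambda|\le Q$ on $E_{\eta/2}$ and

$$
H(u,s\nabla\Lambda)=s\langle b,\nabla\Lambda\rangle+\tfrac12s^2|u\circ\nabla\Lambda|^2<0
$$

on $E_\eta\cap\{V\ge\eta\}$. This is possible because the latter set is compact and disjoint from $\mathcal A$.

For $0<\theta<1$, put $F=(1-\theta)V+\theta s\Lambda$. Lemma S2 and convexity give $|\nabla F|\le Q$ and $H(u,\nabla F)\le\theta H(u,s\nabla\Lambda)$ almost everywhere near $E_\eta$. Take $\theta$ small, and then mollify with a small radius. This yields a smooth $\Phi$ and a constant $0<c\le\Theta\eta/2$ such that, on $E_\eta$,

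$$
|\Phi-V|\le\eta,\qquad|\nabla\Phi|\le Q,\qquad
H(u,\nabla\Phi)\le\begin{cases}\Theta\eta/2&\text{everywhere},\\-c&\text{where }V\ge\eta.\end{cases}\tag{S6}
$$

**Step 2: the coupled system.** Define $W$ by Eq. (S5), and set

$$
O=\Big\{V(\bar u)<v-\eta,\ \tfrac\kappa2|w|^2<Mv\Big\},\qquad
O_0=\Big\{V(\bar u)\le\eta,\ \tfrac\kappa2|w|^2\le M\eta\Big\}.
$$

In $O$ we have $|w|<\ell$, so $O\subset\Gamma^M$. The initial state lies in $O_0$. By Eq. (S6),

$$
W\le3M_{\rm eff}\eta\ \text{ on }O_0,\qquad W\ge M_{\rm eff}(v-2\eta)\ \text{ on }\partial O .\tag{S7}
$$

Choose $\varepsilon\le Mc\kappa/[2(Q+\kappa)^2]$. If $\delta^2\le\varepsilon h\lambda$, then

$$
(Q+\kappa)\delta|w|\le\frac{\kappa h\lambda}4|w|^2+\frac{(Q+\kappa)^2\delta^2}{\kappa h\lambda}\le\frac{\kappa h\lambda}4|w|^2+\frac{Mc}2 .
$$

Since $h\lambda\ge2\Theta$, Lemma S1 gives

$$
\gamma^{-1}\mathcal H(U,\nabla W)\le MH(\bar u,\nabla\Phi)-\frac{\Theta\kappa}2|w|^2+\frac{Mc}2\qquad\text{on }O .
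$$

On $O\setminus O_0$, either $V(\bar u)>\eta$ or $\frac\kappa2|w|^2>M\eta$. In both cases Eq. (S6) makes the right side at most $-Mc/2$. On $O_0$ it is bounded above by a constant.

**Step 3: the exit probability.** The generator $\mathcal L$ of Eq. (2) satisfies

$$
\mathcal Le^{W/\sigma^2}=e^{W/\sigma^2}\big[\sigma^{-2}\mathcal H(U,\nabla W)+O(1)\big].
$$

The last term involves only the noise matrix and the Hessian of $W$, so its bound is independent of $h$ and of the mismatches. For small $\sigma$, the whole expression is negative on $O\setminus O_0$. On $O_0$ it is at most $C\sigma^{-2}e^{3M_{\rm eff}\eta/\sigma^2}$.

Let $\tau_O\le\tau$ be the exit time from $O$. Dynkin's formula and Eq. (S7) give

$$
e^{M_{\rm eff}(v-2\eta)/\sigma^2}\,\mathbb P(\tau_O\le t)\le\mathbb E\,e^{W(U(t\wedge\tau_O))/\sigma^2}\le\big(1+Ct/\sigma^2\big)e^{3M_{\rm eff}\eta/\sigma^2}.
$$

Replacing $\eta$ by $\eta/5$ proves (a). $\square$

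## V. Collapse of the pattern: proof of Theorem 2(b,c)

**Step 1: finitely many escape controls.** By (A2), each point of $\overline\Gamma$ has a control of action less than $v+\eta$ that carries it outside $\overline\Gamma$. By Gronwall's inequality, the same control works for nearby initial points and small perturbations of the drift.

Compactness therefore gives $\ell_0>0$, $t_1<\infty$ and finitely many such controls, extended by zero to $[0,t_1]$, with the following property.

**(E)** For every $y_0$ within distance $\ell_0$ of $\overline\Gamma$, one of these controls $\phi$ ensures that no solution of

$$
\dot y=b(y)+y\circ\phi+g(t),\qquad y(0)=y_0,\qquad|g|\le\ell_0,
$$

stays within distance $\ell_0$ of $\overline\Gamma$ throughout $[0,t_1]$.

**Step 2: strong coupling.** Start anywhere in $\overline\Gamma^M$. Apply zero control until a time $t_*$. Then apply, in every layer, the control that (E) assigns to $\bar u(t_*)$. The action is less than $M_{\rm eff}(v+\eta)$.

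Suppose that the path remains in $\overline\Gamma^M$. For a common control, Eq. (S1) and $h\lambda\ge2\Theta\ge2\mu$ give

$$
\frac12\frac d{dt}|w|^2\le\Big(|\phi|-\frac{h\lambda}2\Big)|w|^2+\delta|w| .
$$

Since $\int|\phi|\le\sqrt{2t_1(v+\eta)}$, it follows that

$$
|w(t)|\le C\Big(e^{-h\lambda t_*/2}+\frac\delta{h\lambda}\Big),\qquad t_*\le t\le t_*+t_1,
$$

with $C$ independent of $h$, $\delta$ and $t_*$. By Eq. (S2), the mean obeys

$$
\dot{\bar u}=b(\bar u)+\bar u\circ\phi+g,\qquad|g|\le\frac1M\Big(\frac\nu2|w|^2+\delta|w|\Big).
$$

We have $\delta^2/(h\lambda)\le\varepsilon$ and $\delta^2/(h\lambda)^2\le\varepsilon/(2\Theta)$. Choose $\varepsilon$ small, and then $t_*$ large, allowing $t_*$ to depend on $h$ and $\delta$. Then $|w|\le\ell_0$ and $|g|\le\ell_0$ on this time interval. The mean thus stays within distance $\ell_0$ of $\overline\Gamma$, contradicting (E). Hence the path leaves $\overline\Gamma^M$.

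**Step 3: weak coupling.** Let $\phi$ be the control that (E) assigns to $u_1(0)$, and apply $\phi_j=R_{j1}\phi$. The action is $\frac12\int|\phi|^2<v+\eta$.

While the path is in $\overline\Gamma^M$, layer 1 obeys the equation in (E) with $|g|\le\delta+Ch$. For small $h$ and $\delta$, the path must therefore leave $\overline\Gamma^M$.

**Step 4: from controls to lifetimes.** In either case, every point of $\overline\Gamma^M$ has an escape control of action below $S_*$. Here $S_*=M_{\rm eff}(v+\eta)$ in Step 2, and $S_*=v+\eta$ in Step 3. By continuity and compactness, finitely many controls suffice, with a common time bound $t_2$ and a positive margin of exit.

Use Girsanov's theorem to add the appropriate control, of action $S<S_*$, to Eq. (2). Under the new law, the process follows the controlled path, and so exits by time $t_2$, with probability tending to one uniformly in the initial state. The density of the original law with respect to the new one is $\exp(-S/\sigma^2-G/\sigma)$. Under the new law, $G$ is a centred Gaussian variable of variance $2S$. Consequently, for small $\sigma$,

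$$
\inf_{U\in\Gamma^M}\mathbb P_U(\tau\le t_2)\ge\tfrac12e^{-S_*/\sigma^2-C/\sigma}.
$$

The Markov property gives $\mathbb E\tau\le2t_2e^{S_*/\sigma^2+C/\sigma}$. Replacing $\eta$ by $\eta/2$ proves (b) and (c).

Finally, let $\delta=0$. For $h\ge h_*$, parts (a) and (b) hold for every $\eta$. Together with Markov's inequality, they give Eq. (8) and convergence in probability.

For $h=0$, each layer is a copy of the single-layer process. The argument of Sec. IV applies to it with $M=1$ and $w=0$. A union bound over the layers gives the lower exponent $v$, and (c) gives the matching upper exponent. $\square$

## VI. Fluctuation spectra: proof of Theorem 3

Write $U(x,t)$ for the background solution. The linearized equation is

$$
d\xi=(D\Delta\xi+J\xi)\,dt+\sigma\,U\circ d\mathcal W ,
$$

where $\mathcal W$ is the space-time white noise. The smooth matrix $J(x,t)$ contains all undifferentiated terms, including the coupling. The matrix $D(x,t)$ is block diagonal, with layer blocks

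$$
\begin{pmatrix}d_1&0&0\\0&d_2&0\\\chi_1Z&\chi_2Z&d_3\end{pmatrix}.
$$

**Step 1: the evolution operator.** Integration by parts gives

$$
\Big|\chi_1\int Z\xi_Z\,\Delta\xi_N\Big|\le\frac{d_3}4\|\nabla\xi_Z\|^2+C\|\xi_Z\|^2+C\|\nabla\xi_N\|^2,
$$

and similarly for $\xi_T$. Give the phytoplankton components a sufficiently large weight in the $L^2$ norm. The associated bilinear form is then coercive on $H^1$, up to a multiple of the $L^2$ norm. Standard parabolic theory gives an evolution operator $E(t,t')$ that is uniformly bounded on $L^2$ for $0\le t'\le t\le t_0$.

Let $f_0$ have $X$-component $\psi/X(\cdot,t_0)$ in the chosen layer, and zero components otherwise. Put $y(s)=E(t_0,t_0-s)^{\mathsf T}(e^{\mathrm ik\cdot x}f_0)$. The Itô isometry gives

$$
\mathcal S_X(k)=\sigma^2\int_0^{t_0}\!\!\int_\Omega\sum_{i,j}R_{ij}\big\langle u_i\circ y_i,\overline{u_j\circ y_j}\big\rangle\,dx\,ds ,\tag{S8}
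$$

with the background evaluated at time $t_0-s$.

**Step 2: the short-wave expansion.** Set $\theta=|k|^2s$ and $D_0=D(x,t_0)^{\mathsf T}$. Define

$$
a_0=e^{-\theta D_0}f_0,\qquad
\partial_\theta a_1=-D_0a_1+2\mathrm i\frac k{|k|}\cdot\nabla(D_0a_0),\qquad a_1|_{\theta=0}=0,
$$

and let $\tilde y=e^{\mathrm ik\cdot x}(a_0+a_1/|k|)$. The eigenvalues of $D_0$ are the positive constants $d_1,d_2,d_3$ of the layers. Hence $a_0$, $a_1$ and their first two spatial derivatives decay exponentially in $\theta$. They are also compactly supported in $\Omega$.

Consider the residual

$$
\mathcal R=\partial_s\tilde y-\Delta(D^{\mathsf T}\tilde y)-J^{\mathsf T}\tilde y ,
$$

with coefficients at time $t_0-s$. When $D$ is frozen at $t_0$, the terms of orders $|k|^2$ and $|k|$ cancel. The error from freezing is controlled by $|k|^2\,|D(t_0-s)-D(t_0)|\le C\theta$. Therefore $\|\mathcal R(s)\|\le Ce^{-c|k|^2s}$.

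For $g\in L^2$, differentiate the pairing $\langle\tilde y(t_0-t),E(t,t_0-s)g\rangle$ in $t$. The derivative is $-\langle\mathcal R(t_0-t),E(t,t_0-s)g\rangle$. Integrating gives

$$
\|y(s)-\tilde y(s)\|\le C\int_0^s\|\mathcal R\|\le C|k|^{-2}.
$$

In $L^2(ds\,dx)$, the function $a_0$ thus has norm $O(|k|^{-1})$, while $y-e^{\mathrm ik\cdot x}a_0$ has norm $O(|k|^{-2})$. Moreover, $a_0$ is confined to one layer, where $R_{ii}=1$. Replacing the background in Eq. (S8) by its value at $t_0$ costs $O(|k|^{-4})$. We obtain

$$
\mathcal S_X(k)=\frac{\sigma^2}{|k|^2}\int_\Omega\int_0^\infty|U(x,t_0)\circ a_0(\theta,x)|^2\,d\theta\,dx+O(|k|^{-3}).\tag{S9}
$$

**Step 3: the coefficients.** At fixed $x$, the inner integral in Eq. (S9) is $\psi(x)^2$ times the stationary variance of $z_X$ in the system

$$
\begin{aligned}
dz_N&=-d_1z_N\,d\theta+d\beta_N,\qquad dz_T=-d_2z_T\,d\theta+d\beta_T,\\
dz_Z&=-(d_3z_Z+\chi_1Nz_N+\chi_2Tz_T)\,d\theta+d\beta_Z ,
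\end{aligned}
$$

driven by independent standard Brownian motions. Its stationary moments satisfy

$$
\mathbb Ez_N^2=\frac1{2d_1},\qquad \mathbb Ez_T^2=\frac1{2d_2},\qquad\mathbb Ez_Nz_T=0,
$$

$$
\mathbb Ez_Nz_Z=-\frac{\chi_1N}{2d_1(d_1+d_3)},\qquad
\mathbb Ez_Tz_Z=-\frac{\chi_2T}{2d_2(d_2+d_3)},
$$

$$
2d_3\,\mathbb Ez_Z^2=1-2\chi_1N\,\mathbb Ez_Nz_Z-2\chi_2T\,\mathbb Ez_Tz_Z .
$$

Thus $\mathbb Ez_X^2=G_X/2$ for each species, which proves Theorem 3. $\square$

**Dependence on coupling at any wavelength.** For identical layers about a synchronous background, the evolution over a time $s$ is the tensor product of $e^{-hsL}$ with the single-layer evolution. For layer $i$, the integrand of Eq. (S8) is therefore its single-layer value multiplied by

$$
\big(e^{-hsL}Re^{-hsL}\big)_{ii}=\rho+(1-\rho)\big(e^{-2hsL}\big)_{ii}.
$$

For $s>0$, the spectral decomposition of $L$ shows that this factor decreases strictly with $h$. It equals $1$ at $h=0$ and tends to $\rho+(1-\rho)/M=1/M_{\rm eff}$ as $h\to\infty$.
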